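\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Gentle algebras up to tilting-cotilting equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify gentle algebras of finite global dimension and genus at least two up to tilting-cotilting equivalence. Outside three explicit families, this relation coincides with derived equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tilting modules give derived equivalences \cite{Hap}, and one would like to know how much of derived equivalence they account for. For gentle algebras the derived classification is known \cite{APS}, and it agrees with the tilting-cotilting classification when the quiver has at most two cycles \cite{Bob}. Ni \cite{Ni} recently found gentle algebras, in every genus $g\geq2$, for which the two disagree. This leaves open what the tilting-cotilting classes are, and whether Ni's examples are typical. We answer both questions for finite global dimension and $g\geq2$.

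A gentle algebra with vertex set $E$ is encoded by a family of \emph{words} in the alphabet $E$, in which every letter occurs exactly twice. The words are the permitted threads. Thus consecutive letters give the arrows, and two arrows have nonzero composite only if they are consecutive in a word. The words are the vertices, and the letters the edges, of a ribbon graph \cite{OPS}. Its genus is the \emph{genus} of the algebra. Three families play a special role. In their definitions $W,W_1,\dots,W_m$ are nonempty, and no letter is repeated among them.
\begin{itemize}
\item A \emph{permutation algebra} has two words, each containing every letter. These are the algebras $\Lambda(L,R)$ of \cite{Ni}.
\item A \emph{necklace} has the words $W_1W_2,\,W_2W_3,\dots,W_mW_1$, with $m\geq1$.
\item A \emph{basic lollipop} has the words $W,\ x_1Wx_2,\ x_2x_3,\dots,x_hx_1$, with $h\geq1$ (for $h=1$, the words $W$ and $x_1Wx_1$). A \emph{lollipop} is a basic one, or is obtained from a basic one by cutting one word $UsV$ other than $W$ into $Us'$ and $sV$, and replacing the other occurrence of $s$ by $ss'$.
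\end{itemize}

\begin{theorem}\label{A}
Let $A,B$ be derived equivalent gentle algebras of finite global dimension and genus at least two, which are not permutation algebras.
\begin{enumerate}
\item If neither is a necklace or a lollipop, then they are tilting-cotilting equivalent.
\item If $A$ is a necklace, they are tilting-cotilting equivalent if and only if they are isomorphic.
\item If $A$ is a lollipop, they are tilting-cotilting equivalent if and only if $B$ is a lollipop.
\end{enumerate}
\end{theorem}

The proof has three steps. First we show that one can almost always tilt until some word has length one, and we determine the algebras for which this fails. Removing such words leaves a small core. Secondly, we compare the classes of cores with the connected components of strata of meromorphic differentials, which were classified by Boissy \cite{Boi} and Chen--Gendron \cite{CG}. Finally we show that putting back one removed word identifies all cores with the same derived invariants.

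Permutation algebras are closed under derived equivalence, and they have additional invariants. The ribbon graph of one of finite global dimension has one or two faces. Call the algebra \emph{hyperelliptic} if its two words define the same cyclic order, after deleting one side of the face with two sides if there is such a face.

\begin{theorem}\label{B}
Let $A,B$ be derived equivalent permutation algebras of finite global dimension and genus at least two.
\begin{enumerate}
\item Let $A$ be hyperelliptic. If it has a face with two sides, its tilting-cotilting class consists of the hyperelliptic algebras derived equivalent to it. Otherwise its class consists of $A$ alone.
\item Suppose that neither is hyperelliptic. If there is one face, they are tilting-cotilting equivalent if and only if they have the same global dimension. If there are two faces, both with $2\bmod 4$ sides, they are so if and only if they have the same spin parity (Subsection \ref{parity}). In all other cases they are tilting-cotilting equivalent.
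\end{enumerate}
\end{theorem}

\begin{corollary}\label{C}
Two gentle algebras of genus at least two whose quivers have no oriented cycles are derived equivalent if and only if they are tilting-cotilting equivalent.
\end{corollary}

Several of our tools have earlier sources. The moves of Subsection \ref{moves} are Soto's generalized Kauer moves \cite{Sot}. The use of flat surfaces follows \cite{BS,HKK}, and the reduction to cores is modelled on the surgeries of Kontsevich--Zorich \cite{KZ}. A symmetry obstructs tilting in \cite{Ni}. Related failures of transitivity appear in \cite{OZ} for Kauer moves and in \cite{CHS} for exceptional sequences.

Section 2 describes tilting modules in terms of words and flat surfaces. Section 3 gives the invariants of the three families. Sections 4 and 5 treat words of length one and cores. Section 6 proves the theorems and says which cases remain open.

\subsection{Notations and conventions}
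The ground field is algebraically closed. Tilting modules are basic and have projective dimension at most one. Algebras are connected, gentle and of genus at least two, but \emph{may have infinite global dimension}. A \emph{subgraph} is obtained by deleting letters. It corresponds to an idempotent subalgebra, and may be disconnected or have empty words. We orient words so that $x$ before $y$ gives a morphism $P_x\to P_y$ of projectives. Reversing all words gives the opposite algebra, so every statement has a dual. The other occurrence of a letter $x$ is denoted by $\bar x$. A \emph{loop} is a letter occurring twice in one word, and a \emph{leaf} is a word of length one. The number of words is $m$.

\section{Words, tilts and flat surfaces}

\subsection{Faces}
A word has an initial \emph{corner}, a terminal corner, and inner corners between consecutive letters. Walk from the corner before $x$ to the corner after $\bar x$, and call $x$ a \emph{side} of the walk. The maximal walks are the \emph{polygons}, which run from an initial to a terminal corner, and the \emph{closed faces}. Their \emph{size} is the number of sides. We write $k(v)$ for the size of the polygon starting at the word $v$. The global dimension is finite if and only if there is no closed face, and it is then $\max k(v)-1$.

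Identify the initial and terminal corner of each word, and call the result its \emph{gap}. Then the polygons close up into faces too. A face has \emph{type} $(K,p)$ if it has $K$ sides and $p$ gaps. We put
\[\mu=K-2p-2,\qquad\text{so that}\qquad\textstyle\sum\mu=4g-4 .\]
A \emph{digon} is a face of type $(2,0)$. A word is \emph{cyclic} if its face has type $(2,1)$. It is \emph{active} if it is not cyclic and $k(v)\geq2$. A face is \emph{active} if it carries an active word. An algebra without active faces is \emph{polar}. Its faces are closed, of type $(2,1)$, or have $K=p$.

The surface of the algebra has a line field, whose winding numbers $w(c)$ are all even if and only if the ribbon graph is bipartite. If moreover all $\mu\equiv0\bmod4$, the form $q(c)=w(c)/2+1\bmod 2$ has an Arf invariant.

\begin{theorem}[{\cite[Theorem 7.4]{APS}}]\label{APS}
Two algebras are derived equivalent if and only if there is a type-preserving bijection between their faces, both or neither are bipartite, and their Arf invariants agree when defined.
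\end{theorem}

We always fix such a bijection and regard faces as labelled. We write $A\sim B$ for a tilting-cotilting equivalence respecting the labels.

\subsection{Tilts}
Let $\gamma\in\mathbb R^E$ have rationally independent entries. For a factor $F$ of a word, let $\gamma(F)$ be the sum over its letters. Choose heights $h_x>0$. For each word $v$, draw a broken line in $\mathbb C$ with consecutive sides $\gamma_x+ih_x$. Let $R_v$ be the region to its right, bounded by a lower and an upper horizontal ray. Glue the two sides labelled $x$ by a half-turn. A vertical trajectory crosses sides on which $\gamma$ has alternating signs. It therefore defines a string complex, with $P_x$ in degree $0$ if $\gamma_x>0$ and in degree $-1$ otherwise. The nonsingular trajectories meeting a side form $|E|$ parallel families, called \emph{bands}. Let $T_\gamma$ be the sum of their complexes.

\begin{proposition}\label{tilt}
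The complex $T_\gamma$ is the two-term silting complex whose $g$-vector cone contains $\gamma$.
\begin{enumerate}
\item It is a tilting module if and only if $\gamma(F)>0$ for every proper suffix $F$ of a word, and no summand is a shifted projective. Every tilting module has this form.
\item In that case $\End(T_\gamma)$ has one word for each word $v$ of $A$. It lists the bands leaving $R_v$, in their order along the broken line. Faces keep their types. Say that $v$ \emph{jumps} if $\gamma(v)<0$. The polygon from $v$ to $u$ loses a side if $v$ jumps, and gains one if $u$ jumps.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion is the correspondence between laminations and two-term silting complexes \cite{AY}. A trajectory leaving through a lower ray gives an end of degree $0$, and one leaving through an upper ray an end of degree $-1$. A string complex other than $P_x[1]$ has $H^{-1}=0$ exactly when each end of degree $-1$ is at the first letter of a word. No trajectory leaves upwards from a later letter exactly when all proper suffix sums are positive. This proves (1).

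By \cite{OPS,APS}, the bands are graded arcs dissecting the marked surface of $A$. If at each marked point all ends have the same degree, the complex is tilting, and its endomorphism algebra is the gentle algebra of the dissection. The sizes of the polygons are determined by the line field and these degrees, which gives (2).
\end{proof}

We call $A\to\End(T_\gamma)$ a \emph{tilt}. Its inverse is a dual tilt. By (2), a word can be followed along a chain of such steps. A step is \emph{plain} if no word jumps. Plain steps preserve the sizes of all polygons. They also preserve a two-colouring of the words, since their bands cross an odd number of sides.

\begin{lemma}\label{lift}
Let $G$ be a subgraph of $A$. Every plain tilt $G\to G'$ lifts to a plain tilt $A\to A'$ with $G'$ a subgraph of $A'$. If only one letter $e$ was deleted, any tilt of $G$ lifts, provided that $e$ does not begin a word which jumps.
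\end{lemma}

\begin{proof}
Add one letter $e$ at a time, and extend $\gamma$ by a small $\gamma_e>0$. The suffix conditions persist. The tilting module of $G$ induces an almost complete presilting complex over $A$. The cones of its two completions \cite{AIR} cover a neighbourhood of $(\gamma,0)$, so $T_\gamma$ is one of them. The new summand has positive $e$-coordinate and is not a shifted projective.
\end{proof}

\subsection{Moves}\label{moves}
Let $I\subsetneq E$. Suppose that every word either ends with a letter outside $I$, or consists of letters of $I$. Words of the second kind are said to \emph{jump}, and we require that no letter occurs twice among them. To \emph{move $I$ forward} is to leave the jumping words unchanged, and in the other words to transfer each maximal factor $F$ of letters of $I$, followed by a letter $s$, to the position directly after $\bar s$. Dually, in \emph{moving $I$ backward} a factor preceded by $s$ goes directly before $\bar s$. To \emph{jump a word} is to move the set of its letters.

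\begin{lemma}\label{move}
A move is a tilting-cotilting equivalence. It is a plain step if no word jumps. It changes polygons as in Proposition \ref{tilt}(2), or dually.
\end{lemma}

\begin{proof}
Take $\gamma$ negative on $I$, and positive and much larger off $I$. Then $T^0=T_\gamma$ is a tilting complex, whose bands give the stated words. If no word jumps, it is a plain tilting module. Otherwise change $\gamma$ on $I$ to be positive, except at the first letters of the jumping words, where we take it negative enough that these words have negative sum. Keep it much larger off $I$. This gives a tilting module $T$ containing all $P_x$ with $x\notin I$. As $T^0$ is the least two-term silting complex with these summands, $T\geq T^0\geq T[1]$. At every marked point the ends of $T$ and $T^0$ have the same degree. Hence $T^0$ is a plain tilting module over $\End(T)$.
\end{proof}

Suppose that a polygon has size two, with sides $s,s'$. To \emph{zip} it is to join the words $Us'$ and $sV$ into $UsV$, and to replace the factor $ss'$ by $s$. For a cyclic word this produces a cyclically ordered word, with the gap placed at one of its letters. Moving the first letter of the cyclic word forward advances the gap to the next letter. So \emph{the gap of a cyclic word can be placed at any letter} without changing the class. In particular, a move of the zipped graph can be carried out whenever each cyclic word contains a letter which is not moved.

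\subsection{Closings and strata}
We close the bordered surface $\bigcup R_v$ in one of two ways on each face.
\begin{enumerate}
\item[(a)] For each word, join its upper ray to its lower ray through some number of horizontal half-planes.
\item[(b)] If all polygons of the face have size at most two, then for each polygon of size $k$ from $v$ to $u$, join the upper ray of $u$ to the lower ray of $v$ through $2-k$ half-planes.
\end{enumerate}
The result is a quadratic differential without horizontal saddle connections, whose horizontal strips are the letters. In (b) the ends of the polygons become regular points, and the face becomes a singularity of order $\mu\leq-2$. The \emph{standard closing} uses (a) everywhere, with no half-planes. It has a double pole for each word, and a singularity of order $K-2$ for each face. The \emph{polar closing} of a polar algebra uses (b) everywhere, and its singularities have the orders $\mu$.

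\begin{lemma}\label{close}
Let $A\to B$ be a tilt, and choose a closing of $A$. Suppose that the faces closed by {\rm(b)} have polygons of size at most two in $B$ also. Then the vertical direction gives the corresponding closing of $B$. In particular the two closings lie in the same component of a stratum.
\end{lemma}

\begin{proof}
We must check that a trajectory which has crossed a ray never meets a side again. This is clear if it enters a half-plane. Suppose that it leaves $R_v$ downwards, so that $v$ does not jump, and enters $R_u$ from above. It does so to the right of the top vertex. That vertex is the rightmost one unless $u$ jumps. If $u$ jumps, then $u\neq v$, and the polygon of size two from $v$ to $u$ acquires size three, which is excluded. So the trajectory crosses $R_u$, and we repeat the argument. Upward trajectories are treated in the same way.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.2]{Boi}, \cite[Theorem 1.3]{CG}}]\label{strata}
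Consider a stratum of quadratic differentials of genus $g\geq2$ with a pole of order at least two. Singularities are labelled, and points of order zero may be ignored.
\begin{enumerate}
\item At most one component is hyperelliptic. If there is one, there is one zero or two of equal order, and likewise for poles.
\item At most one other component consists of differentials which are not squares.
\item Call a stratum of abelian differentials \emph{even} if its zeros have even order, and its poles have even order or are two simple poles. If it is not even, it has one non-hyperelliptic component. If it is even, both spin parities occur, and a non-hyperelliptic component is determined by its parity. If moreover $g=2$ and the poles have total order two, there are two components. One is hyperelliptic, and they have different parities.
\end{enumerate}
\end{theorem}

On a hyperelliptic component the involution acts trivially on period coordinates. It therefore preserves and reverses each strip. Conversely, such a symmetry persists on an open set. So a closing lies in a hyperelliptic component if and only if, after forgetting regular points, its graph of strips and half-planes has an involution reversing every strip.

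\section{The three families}

In this section we prove the following theorem.

\begin{theorem}\label{rigid}
\begin{enumerate}
\item A necklace is tilting-cotilting unique.
\item An algebra tilting-cotilting equivalent to a lollipop is a lollipop.
\item For permutation algebras, the sizes of the polygons and the component of the standard closing are tilting-cotilting invariants.
\end{enumerate}
\end{theorem}

\begin{proof}
The families are self-dual, so it suffices to consider a tilt $T_\gamma$.

(1) Every suffix of a block $W_i$ is a proper suffix of a word, and has positive sum. Hence a trajectory leaving a side of $W_i$ either meets another side of $W_i$ or leaves through a lower ray. So the bands are those of plain tilts of the algebras $\Lambda(W_i,W_i)$, and they leave each region block by block. By \cite[Theorem 1.1]{Ni}, the bands of $W_i$ again appear in the same order in both words.

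(2) The words other than $W$ lie on one face, with $K\leq p+1$. Close this face by (b), and the word $W$ by (a) with $h=2p-K$ half-planes. After forgetting regular points, both poles carry the word $W$ followed by $h$ half-planes. So the closing is hyperelliptic. By Lemma \ref{close}, so is the closing of $\End(T_\gamma)$. At one of its poles the $h$ half-planes are consecutive, and by symmetry the other pole carries the same word. Forgetting the regular points amounts to zipping the polygon of size two, if there is one. Thus $\End(T_\gamma)$ is a lollipop.

(3) The two words have the same sum, so both jump or neither does. Apply Proposition \ref{tilt} and Lemma \ref{close}.
\end{proof}

\section{Leaves}

We say that a word \emph{can be made a leaf} if it is a leaf in some equivalent algebra.

\subsection{Making a leaf}

\begin{lemma}\label{extend}
Let $y_1,y_2,\dots$ be the sides of the polygon starting at $v$. Let $G$ be a subgraph which contains $y_1,y_2,y_3$, or which contains $y_1,y_2$ where $y_2$ leads to a word other than $v$. Suppose that plain steps turn $G$ into $G'$, in which $v$ is a leaf. Then plain steps turn $A$ into an algebra in which $v$ is a leaf, and which contains as a subgraph the letters of $G'$ outside $v$.
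\end{lemma}

\begin{proof}
Restore the deleted letters one at a time. In every intermediate graph $v$ is active, and it stays so under plain steps. By Lemma \ref{lift}, we need only treat an active word $v$ which becomes a leaf $y$ on deleting one letter $e$.

If $v=ab$, then $\bar a$ is followed by a letter other than $b$, because $v$ is active. Moving $a$ forward takes it off $v$. If $v=eey$ or $v=yee$, move $e$ forward or backward. Finally $v=eye$ is not active. None of these moves affects the letters outside $v$.
\end{proof}

\begin{corollary}\label{tool}
Plain steps make $v$ a leaf in each of the following cases.
\begin{enumerate}
\item The side $y_2$ exists and leads to a word other than $v$.
\item The word $v$ begins with $Fb$, where $F$ is nonempty and $b$ is not a loop, and $F$ occurs again as a factor, followed by a letter $s$ not occurring in $v$.
\end{enumerate}
\end{corollary}

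\begin{proof}
In (1), the subgraph on $y_1,y_2$ has $v=y_1$ or $v=y_1y_1y_2$, and in the second case we move $y_1$ forward. In (2), move $F$ forward in the subgraph on $F,b,s$. Now apply Lemma \ref{extend}.
\end{proof}

A word \emph{hangs} if it occurs as a proper factor of another word. A word without loops is a \emph{link} if it has the form $PQ$, where $P$ is a nonempty suffix and $Q$ a nonempty prefix of other words.

\begin{lemma}\label{minimal}
Let $v$ be active and $m\geq2$. Among the equivalent algebras in which $v$ is active, take one in which $v$ has the fewest distinct letters. Then $v$ has no loops. Moreover, either the algebra is a permutation algebra, or $v$ is a leaf, or $v$ hangs and has length at least three, or $v=PQ$ is a link with $|P|\geq2$.

If no word other than $v$ has all its letters in $v$, the same holds for a minimum taken over plain steps only.
\end{lemma}

\begin{proof}
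Let $J$ be the set of letters not occurring in $v$. By Lemma \ref{lift}, no plain move in a subgraph containing $J$ takes a letter off $v$. Note also that $v$ stays active when other words jump forward.

Suppose that $v$ has a loop $e$, and let $y$ be a letter of $v$ which is not a loop. In the subgraph $J\cup\{e,y\}$ we must have $v=eye$, since otherwise $e$ can be moved off $v$. So every loop surrounds every non-loop. The first and last letters $e,f$ of $v$ are thus loops. They are distinct, as $k(v)\geq2$, and they appear in the order $efyef$.

If $J\neq\varnothing$, choose $y$ with $\bar y$ in a word meeting $J$. In $J\cup\{e,f,y\}$ we can move $y$ forward or backward, and we lift this move. If $J=\varnothing$, move all letters but $e,f$ forward. Either way we get another minimum, in which some loop does not surround $y$. This is a contradiction, so $v$ has no loops.

Call a word $u\neq v$ \emph{free} if all its letters occur in $v$. It contains the last letter of $v$, since otherwise jumping $u$ forward takes its letters off $v$. So there is at most one free word. If $J=\varnothing$, we have a permutation algebra. Assume $J\neq\varnothing$.

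Let $a$ precede $b$ in $v$. In $J\cup\{a,b\}$, moving $a$ forward or $b$ backward takes it off $v$, unless $\bar a\bar b$ is a factor, or $\bar a$ is last and $\bar b$ is first. Apply this to all pairs. If some $\bar a$ lies in an inner corner of $J$, then $v$ hangs there. Otherwise $v=PFQ$, where $P$ is a suffix and $Q$ a prefix of words meeting $J$, and the letters of $F$ lead to the free word. Here $|P|\neq1$, as $k(v)\geq2$.

If $F$ is nonempty, then $Q$ is empty. By connectedness $|P|\geq2$, so $k(v)\geq3$. Jumping the free word backward then takes $F$ off $v$ and leaves $v$ active. Hence $F$ is empty. A hanging word of length two is cyclic, so the list is complete. Jumps were used only in the presence of free words.
\end{proof}

\subsection{Adding leaves and digons}
Let $C$ be a face of $X$. Denote by $X^{+C}$ the algebra obtained by inserting a new letter $\ell$ in a corner of $C$, and adding the leaf $\ell$. To \emph{add a digon} is to replace the two occurrences of a letter $x$ by $xe$ and $ex$. These operations preserve the genus, the numbers $\mu$ of the old faces, bipartiteness and the Arf invariant.

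\begin{lemma}\label{add}
The class of $X^{+C}$ depends only on $C$ and the class of $X$. The class obtained by adding a digon depends only on the class of $X$.
\end{lemma}

\begin{proof}
Jumping the leaf moves it along its polygon or closed face. In particular we can keep it away from initial corners, or from terminal corners. So by Lemma \ref{lift} every step for $X$ lifts, with the leaf staying in the corresponding polygon.

It remains to carry the leaf past the gap of a word $w$, on a face with $p\geq2$. We may assume that $w=cF$ with $c$ not a loop. This is automatic if $k(w)=1$, and follows from Lemma \ref{minimal} otherwise. Put $\ell$ directly after $\bar c$, and call the leaf $u$. Take $\gamma_\ell\gg-\gamma_c\gg\gamma_x>0$ for all other letters $x$. This is a tilt. The ends at $F$ are prolonged through $c$ and $\ell$ to $u$, and one band $c'$ runs from $w$ to $u$. The new words are $w=c'$ and $u=\ell Fc'$, and the factor $\bar c\ell$ becomes $\ell$. This is $X$, with $c$ renamed $\ell$, and with a leaf in the terminal corner of $cF$.

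For digons, moving $e$ forward in $xes$ turns it into a double of $s$. So by connectedness the choice of $x$ is immaterial. We may choose it so that $e$ is not first, or not last, in any word. Then Lemma \ref{lift} applies. After lifting, $e$ is still a side of the digon, since that face is absent from the subgraph.
\end{proof}

\subsection{Hanging words and links}

\begin{lemma}\label{hang}
Let $v=W$ hang in a corner of the subgraph $J$ formed by the other letters.
\begin{enumerate}
\item If this corner lies on a polygon of $J$, the word where the polygon starts can be made a leaf. It lies on the face of $v$.
\item Suppose that it lies on a closed face $f$ of $J$, that $|W|\geq3$, that $A$ has no digon, and that $J$ has no polygon of size two between distinct words. Then $v$ can be made a leaf, or $A$ is a basic lollipop.
\end{enumerate}
\end{lemma}

\begin{proof}
Jumping $v$ carries $W$ along its polygon or closed face. For (1), place it after the first side and use Corollary \ref{tool}(1).

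For (2), write $W=b_1b_2b_3\cdots$, and zip the cyclic words. By Corollary \ref{tool}(2), it suffices to bring a letter not occurring in $v$ directly after $b_2$ in the word containing $W$. If that word is cyclic, we then place its gap at the last letter of $W$.

Let $s$ be a side of $f$, and place $W$ directly after it. Let $f'$ be the polygon or closed face on the other side of $s$. If $\bar s$ forms a cyclic word by itself, jump this word forward twice. Otherwise we move $s$ forward twice, first into $v$ after $b_1$ and then to the position after $b_2$. This works provided that $\bar s$ can make two steps without entering $v$. We check this in three cases.
\begin{itemize}
\item If $f'=f$, the two occurrences of $s$ lie on different closed faces of $J\setminus s$.
\item If $f'\neq f$ is closed, it has size one or at least three. In the first case both occurrences move together. In the second, $\bar s$ passes two further sides of $f'$.
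\item If $f'$ is a polygon of size at least three, first move $s$ backward until it is the first side of $f'$, carrying $W$ along by jumps. This is possible as $f$ is closed. Then $\bar s$ has two sides ahead of it.
\end{itemize}
The remaining possibility is that every side of $f$ is also a polygon of size one. Then each corner of $f$ lies in a word of $J$ of length two, and $A$ is a basic lollipop.
\end{proof}

\begin{lemma}\label{enter}
Suppose that $A$ has no digon. Let $v=PQ$ be a link with $|P|\geq2$, and let $w=UP$, $w'=QU'$ be the adjacent words. Plain steps make $v$ a leaf in each of the following cases.
\begin{enumerate}
\item The last letter $s$ of $U$ is not in $v$, $\bar s$ is followed by a letter $t$, and $\bar t$ is not last.
\item The first letter $s$ of $U'$ is not in $v$, $\bar s$ is preceded by a letter $t$, and $\bar t$ is not first.
\end{enumerate}
\end{lemma}

\begin{proof}
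In (1), move $s$ forward twice. It arrives in $w$ after the second letter of $P$. If $t=s$, both occurrences arrive there. Otherwise $\bar s$ passes two letters outside $v$, since the absence of digons prevents $\bar t$ from directly preceding $s$. Apply Corollary \ref{tool}(2).

In (2), move $s$ backward twice. If $|Q|\geq2$, it arrives in $w'$ before the last two letters of $Q$, and the dual of Corollary \ref{tool}(2) applies. If $|Q|=1$, it arrives in $w$ before the last letter of $P$, and Corollary \ref{tool}(2) applies.
\end{proof}

\subsection{Classes without leaves}

\begin{proposition}\label{leafless}
Suppose that $A$ has no digon, and that no algebra in its class has a leaf. Then $A$ is polar, has one word, or is a permutation algebra, a necklace or a basic lollipop.
\end{proposition}

\begin{proof}
By Corollary \ref{tool}(1), every algebra in the class satisfies the following condition and its dual.
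\begin{itemize}
\item[$(*)$] The second side of the polygon starting at a word, if it exists, leads back to that word.
\end{itemize}
Assume that $m\geq2$, and apply Lemma \ref{minimal} to an active word. By Theorem \ref{rigid} and Lemma \ref{hang}, we are reduced to a link $v_0=P_0P_1$ with $|P_0|\geq2$. Let $w=UP_0$ and $v_1=P_1U_1$ be the adjacent words. By Lemma \ref{hang}(1), $U$ and $U_1$ are nonempty.

The last letter $s$ of $U$ is last in its other word. Otherwise $\bar s$ is followed by some $t$, and $s$ is not in $v_0$. If $\bar t$ were last, then $t$ would end $w$ by $(*)$, which is impossible as $\bar s$ does not lie in $v_0$. So Lemma \ref{enter} gives a leaf. In the same way, the first letter of $U_1$ is first in its other word. It foll/ows that a plain move only permutes the letters of $P_0$ and of $P_1$, in the same way in both their occurrences. Call the algebras obtained by plain moves \emph{states}. We have proved the case $i=1$ of the following statement.
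\begin{itemize}
\item[$(N_i)$] There are distinct words $v_0,\dots,v_i$ such that, in every state, $v_j=P_jP_{j+1}$ for $j<i$, $v_i=P_iU_i$, and the first letter of $U_i$ is first in its other word.
\end{itemize}

Assume $(N_i)$ and fix a state. Let $z$ be the word beginning with the first letter of $U_i$. If $z=v_0$, then $U_i=P_0$ and we have a necklace. Otherwise $z$ is a new word. Let $R$ be the longest common prefix of $U_i$ and $z$. We claim that $R=U_i$. Suppose instead that $U_i=Rr\cdots$.

If $z=R$, jump $z$ backward repeatedly. The factor $R$ passes the blocks $P_i,P_{i-1},\dots$ of length one. It then arrives before the last letter of a longer block $P_j$, in the word ending with $P_j$. Corollary \ref{tool}(2) makes $v_j$ a leaf, a contradiction.

So $z=Rr'\cdots$ with $r'\neq r$. Move $R$ forward. Now $z$ begins with $r'$, and the second side of its polygon is the first letter of $R$, which leads to the word containing $\bar r$. By $(*)$ this word is $z$. By $(N_i)$ it begins with $r$. This contradicts $r\neq r'$, and proves the claim.

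Put $P_{i+1}=U_i$ and $v_{i+1}=z=P_{i+1}U_{i+1}$. Then $U_{i+1}$ is nonempty by Lemma \ref{hang}(1). Its first letter is first in its other word, since otherwise moving it backward would give a state violating the claim. So plain moves only permute $P_{i+1}$, and $(N_{i+1})$ holds. As there are finitely many words, we eventually reach $z=v_0$.
\end{proof}

\subsection{Two and three words}

\begin{lemma}\label{exchange}
Suppose that $A$ has no digon and is not a basic lollipop. Suppose that it is non-bipartite with $m=2$, or bipartite with $m=3$. Then every active face carries a leaf in some equivalent algebra.
\end{lemma}

\begin{proof}
Apply Lemma \ref{minimal} to an active word $v$ of the face. If $v$ hangs, then $J$ has one word, or is bipartite with two words. So Lemma \ref{hang} applies.

If $v=PQ$ is a link, then both adjacent words coincide, say $w=QUP$. When $m=2$, Lemma \ref{enter}(1) applies. When $m=3$, the third word $z$ is a permutation of $U$. If $z$ and $U$ have different last letters, Lemma \ref{enter}(1) applies again. If $z\neq U$, we reach that case by moving their longest common suffix backward. If $z=U$, two forward jumps of $z$ bring it after the second letter of $P$, and Corollary \ref{tool}(2) applies.
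\end{proof}

\begin{lemma}\label{shift}
Let $X$ be a permutation algebra without digons, with words $v,w$, and let $k(v)\geq3$. Let $C$ be the face of $v$. Then $X^{+C}\sim X'^{+C}$ for a permutation algebra $X'$ on the words $v,w$. The equivalence consists of plain steps and two forward jumps of $v$, made while it is a leaf.
\end{lemma}

We call $X'$ a \emph{shift} of $X$.

\begin{proof}
Insert the leaf $u$ after the third side of the polygon of $v$. This polygon now has size four and ends at $u$. It suffices to make $v$ a leaf by plain steps. Indeed, two forward jumps then reduce the size to two, and the dual of Corollary \ref{tool}(1) makes $u$ a leaf again.

The words $u$ and $v$ have the same colour, so the last sentence of Lemma \ref{minimal} applies. Note that $X$ has at least five letters.

Suppose that $v=PQ$ is a link and $w=QUP$. The proof of Lemma \ref{exchange} uses only plain steps unless $u=U$. In that case the shape of the polygon forces $|P|=2$ and $|Q|=|U|=1$, so there are too few letters.

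Suppose that $v$ hangs. The shape of the polygon gives
\[v=b_1b_2b_3,\qquad w=U\,b_1b_2b_3\,t\,U',\qquad u=\cdots t't,\]
and $u$ has at least three letters. If $t'$ is not first in $w$, move $t$ backward twice. It arrives between $b_1$ and $b_2$, with its other occurrence in $u$. If $U=t'$, move $t'$ forward twice. It arrives between $b_2$ and $b_3$, again with its other occurrence in $u$. In both cases Corollary \ref{tool} applies.

Finally suppose that $U$ begins with $t'$ and ends with $s\neq t'$. Move $t$ backward in the subgraph without $b_1,b_2,b_3$, and lift the move. We get another minimum. In the subgraph, $w$ now begins with $t$, while $u$ contains $ts$ and ends with $t'$. So the second last letter of $u$ is not first in $w$, and one of the previous cases applies.
\end{proof}

\section{Cores}

We now treat polar algebras, algebras with one word, and permutation algebras. We call these \emph{cores}. Recall that a differential without horizontal saddle connections, and with a pole of order at least two, is a union of horizontal strips and half-planes. Such differentials form a dense open set, on which this decomposition is locally constant \cite{BS,HKK}.

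\subsection{Polar algebras}

\begin{proposition}\label{polar}
Two polar algebras with the same face types are equivalent if their polar closings lie in the same component.
\end{proposition}

\begin{proof}
Forget the regular points created by the closing. Conversely, given a differential without horizontal saddle connections, mark a point in each half-plane, and a point on a trajectory near each double pole. This gives a polar algebra. Its class is independent of the choices, since the gap of a cyclic word can be placed anywhere.

We claim that two directions without saddle connections on one surface give equivalent algebras. After a shear and a small perturbation, they are horizontal and vertical, with $\gamma$ generic. Put the marked points far out, those in half-planes in the direction $1+i$. Then the top vertex of each broken line is far to the right of all its inner vertices. So the proper suffix sums are positive. Only cyclic words can jump, and their upward trajectories occupy a bounded initial part of a very long first side. Hence no band is a shifted projective. The claim follows from Proposition \ref{tilt} and Lemma \ref{close}.

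Given any differential in the component, choose a direction without saddle connections. All nearby differentials have the same strips in that direction. So the class is locally constant, and hence constant.
\end{proof}

\subsection{One word, and permutation algebras}
Let $\Gamma$ be the ribbon graph of such an algebra, with the gaps forgotten. A \emph{flip} moves one letter of $\Gamma$ forward or backward, reading the words cyclically.

\begin{lemma}\label{flips}
If two standard closings lie in the same component, their graphs are related by flips.
\end{lemma}

\begin{proof}
By scaling, the locus in the component where the polar cylinders have a fixed vertical circumference is connected. Every differential in this locus has a horizontal strip $y$. Choose a direction without saddle connections, so close to horizontal that $y$ persists. For a nearby differential without horizontal saddle connections, we compare the graph in this direction, which is locally constant, with the horizontal graph.

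Cut each horizontal word after $y$, obtaining an algebra $A$. Shear the chosen direction to the vertical. We may have chosen it on the side which makes $\gamma_y>0$. Then $P_y$ is a summand of $T_\gamma$. Since $y$ ends every word, each two-term silting complex containing $P_y$ is a plain tilting module. By \cite{Jas}, these complexes correspond to the support $\tau$-tilting modules over the gentle algebra $A/\langle e_y\rangle$. These are connected by mutations \cite{FGLZ}, and each such mutation is a flip. Now use Lemma \ref{close}.
\end{proof}

\begin{proposition}\label{cores}
Let $X,Y$ be derived equivalent, with an active face, and with standard closings in the same component. Then $X\sim Y$ in each of the following cases.
\begin{enumerate}
\item They have one word.
\item They are permutation algebras, the component is not hyperelliptic, and they have the same polygon sizes.
\end{enumerate}
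\end{proposition}

\begin{proof}
Move forward all letters but the last ones. For one word this is $VyUy\mapsto yUyV$. For two words with distinct last letters it is
\[(U_1y'U_2y,\ V_1yV_2y')\longmapsto(y'V_2yV_1,\ yU_2y'U_1),\]
and for equal last letters it is $(Uy,Vy)\mapsto(yV,yU)$. In each case the result is isomorphic to the same graph, with every gap moved back one corner along its face. Call this \emph{rotation}.

A forward flip of $x$ carries the corners of each face to those of the new face, preserving their cyclic order. It is a plain move unless a gap lies in one of the two corners following $x$. Some rotation avoids this:
\begin{itemize}
\item For one word, the face of the gap has $K\geq3$.
\item For two gaps on different faces, the proportion of bad rotations is at most $\frac12+\frac14$.
\item For two gaps on one face, it is at most $\frac46$ if $K\geq6$. If $K=4$ it is at most $\frac34$, because the gaps are adjacent, and so are the two bad corners if both lie on that face.
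\end{itemize}
So all flips can be carried out. With Lemma \ref{flips}, this proves (1), and also (2) when both gaps lie on one face.

Now let the gaps $c_1,c_2$ lie on different faces $z_1,z_2$, of sizes $K_1,K_2$. We must compare $(\Gamma,c_1,c_2)$ with $(\Gamma,c_1+j,c_2)$ for even $j$. Let $M$ be the set of even $j$ for which the two are related by flips and rotations. Moving $c_1$ commutes with both operations. So $M$ is a group which depends only on the component, and it contains $K_1$ and $K_2$. We may assume $K_1\geq K_2\geq4$.

Let $x$ be a side of $z_1$ but not of $z_2$. Each flip of $x$ moves $c_1$ by one corner relative to $x$. After $N$ flips the graph is restored, where $N$ is any common multiple of the sizes of the faces of $\Gamma\setminus x$ which contain $x$. Hence $N\in M$.

We claim that $4\in M$. This is clear if $K_1=4$. Otherwise take a bipartite graph with two vertices and genus $g-1$, with the same faces except that $z_1$ has size $K_1-4$. Add a digon, and join it to $z_1$ by a new edge $x$ between the two vertices. The result is not hyperelliptic, since $K_2\geq4$ and $x$ has both sides on $z_1$. In the even case its spin parity equals that of the smaller graph, because the curve around the digon has $q=0$. For $g\geq3$ this parity can be prescribed. By Theorem \ref{strata}, we can thus obtain the given component. Then $N=K_1-4$ proves the claim.

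If $K_1$ or $K_2$ is $2\bmod4$, it follows that $2\in M$. Suppose that a third face $z_3$ has size $K_3\equiv0\bmod4$. Then the stratum is connected, and we may choose $\Gamma$ with an edge between $z_1$ and $z_3$. So $K_1+K_3-2\in M$, and again $2\in M$.

In the remaining case all $\mu\equiv0\bmod4$. It suffices to show that moving $c_1$ by two corners changes the Arf invariant. Let $c_{ij}$ be the cycle formed by two letters. As in \cite[Section 4]{Ni}, $q(c_{ij})=1$ if and only if both words order $i,j$ in the same way. Let $x,y$ be the two sides following $c_1$. Then one word is $xV_1yV_2$, and the other contains $xy$, so $q(c_{xy})=1$. Moving the gap replaces the first word by $V_2xV_1y$. Evaluating on the cycles $c_{xj}$, we see that $q$ changes by intersection with $c_{xy}$. So its Arf invariant changes by $q(c_{xy})=1$.
\end{proof}

\subsection{Spin parity}\label{parity}
The standard closing of a permutation algebra is the square of an abelian differential, with two simple poles and zeros of orders $K/2-1$. If all $K\equiv2\bmod4$, we call the algebra \emph{even}. Its \emph{spin parity} is then that of the closed translation surface obtained by gluing the two polar cylinders to each other \cite{Boi}.

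\begin{lemma}\label{spin}
A shift of an even permutation algebra has the opposite spin parity. If both words lie on one face, the spin parity is determined by the Arf invariant and the polygon sizes.
\end{lemma}

\begin{proof}
Choose an arc $e$ from $v$ to $w$ in the marked surface. The glued surface has a symplectic basis consisting of the core $c$ of the cylinder, the closed curve given by $e$, and curves of the marked surface disjoint from $e$. We have $q(c)=1$, and $q$ on the last curves depends only on the line field. The winding number of $e$ is the difference of the degrees of its two ends. Plain steps preserve it, and two jumps of $v$ change it by two. This changes $q(e)$, and hence the parity.

If both words lie on one face, take $e$ parallel to the boundary. Its winding number is then determined by $k(v)$, and the other curves compute the Arf invariant.
\end{proof}

\section{Tilting-cotilting equivalence}

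Call an algebra \emph{exceptional} if, after its digons are removed, it is a permutation algebra, a necklace or a lollipop. We consider the following condition, which holds whenever the global dimension is finite.
\begin{itemize}
\item[(M)] Some face $C_0$ on which $\mu$ is maximal is not closed.
\end{itemize}
Note that $\mu(C_0)>0$, so $C_0$ is active. We are going to prove the following theorem.

\begin{theorem}\label{main}
Derived equivalent algebras which satisfy {\rm(M)} and are not exceptional are tilting-cotilting equivalent.
\end{theorem}

We shall use two computations, in which $u=\ell$ is a leaf. First suppose that words $v,w$ contain the factors $FabH$ and $Fa\ell bH$. Moving $Fa$ forward and then $H$ backward replaces these factors and $u$ by
\begin{equation}\label{one}
b,\qquad \ell HbFa,\qquad u=\ell FHa .
\end{equation}
Secondly, let $v=PQ$ be a link between $w=UP$ and $w'=QU'$, with $P=aFb$ and $Q=qH$. Insert $\ell$ before $b$ in $w$. Moving $aF$ forward, $b$ forward and $H$ backward gives
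\begin{equation}\label{two}
v=q,\qquad u=\ell aHbF,\qquad w=U\ell aF,\qquad w'=HqbU' .
\end{equation}
If $w=w'$, that word becomes $Hqb\ell aF$.

\subsection{Reduction to a core}

\begin{lemma}\label{reduce}
Suppose that $A$ has no digon, satisfies {\rm(M)} and is not exceptional. Then $A$ is equivalent to a core with leaves added. If $m\geq2$, one of the leaves can be put on any given active face.
\end{lemma}

\begin{proof}
Write $A$, up to equivalence, as an algebra $X$ with leaves added, where $X$ has as few words as possible. By Lemma \ref{add}, we may remove and restore leaves and digons as convenient. By Proposition \ref{leafless}, we must exclude that $X$, without its digons, is a basic lollipop or a necklace with at least three words. In these cases there is an added leaf, as $A$ is not exceptional.

We record the faces of a necklace. If all blocks have odd length, one face carries all words. The other is closed, and has larger $\mu$. Otherwise there is one face for each pair of consecutive even blocks. If these have lengths $a,b$, and the odd blocks between them have lengths $c_i$, it has
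\[\mu=a+b-4+2\textstyle\sum(c_i-1).\]
As $g\geq2$, some block has length at least three. In a lollipop, $|W|\geq5$.

\emph{Step 1: we may assume that a leaf lies on a face with $\mu>0$.} The changes below keep the number of words of $X$. If one of them turns $X$ into a core, we are done.

Let $X$ be a lollipop, with $v=W$. If a leaf lies in a digon, Lemma \ref{hang}(2) makes $v$ a leaf instead, and the face of $v$ has $\mu>0$. Otherwise, if no leaf lies on a face with $\mu>0$, there are at least two leaves on the face with $K=p=h$. Add two of them so that its polygons have sizes $3,1,\dots,1$. Then Lemma \ref{hang}(2) makes $v$ a leaf. Removing it leaves $h+2$ words, all on a face with $K=p+2$, and a closed face with $\mu>0$. Such an algebra is exceptional only in genus one. So by Proposition \ref{leafless} we can remove a leaf from it. There is then a polygon of size two, so we can remove another. This leaves $h$ words, contrary to minimality.

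Let $X$ be a necklace. If all blocks are odd, its closed face is $C_0$ and carries a leaf. Assume that some block is even.

Suppose that a leaf lies in a digon. Choose a word $v=PQ$ with $P=p_1p_2p_3\cdots$. Its face has $\mu>0$. Place the digon and the leaf so that $v=p_1p_2ep_3\cdots$, and the adjacent word contains $p_1e\ell p_2p_3$. In the subgraph on $p_1,e,p_3,\ell$, moving $p_1e$ forward makes $v$ a leaf. Apply Lemma \ref{extend}.

Suppose that a leaf $u=\ell$ lies on a face of the necklace with $\mu=0$. Choose $v=PQ$ on that face with $|P|=2$, preceded by $w=UP$ and $w''=U''U$. Put $\ell$ at the beginning of $v$ and move $P$ backward. Then $u=P\ell$ and $w=U$, and $P$ stands before the last letter of $U$ in $w''$.
\begin{itemize}
\item If $|U|\geq3$, Corollary \ref{tool}(2) makes $w$ a leaf, on a face with $\mu>0$.
\item If $U=st$, moving $s$ forward gives $w=t$, $u=p_1sp_2\ell$ and $w''=U''p_1p_2ts$. This is a necklace with a leaf in a digon.
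\item If $|U|=1$, we have a necklace with the same cyclic sequence of faces, and the leaf $w$ lies on the preceding face. Repeat the argument.
\end{itemize}

\emph{Step 2: such a leaf contradicts minimality.} In a lollipop, the leaf can be placed after the second or the third letter of $W$ in $x_1Wx_2$. Apply \eqref{one}, with $F$ and $H$ nonempty, and remove the leaf $v=b$. What remains has as many words as $X$, and an active face. It contains the word $\ell FHa$, whose letters recur in the order $\ell HFa$. It is therefore not exceptional, and Proposition \ref{leafless} yields another leaf.

In a necklace, use the closed face if all blocks are odd. The face of the leaf then contains the corner used in \eqref{two}, or the dual corner, for a block of length at least three. Indeed, these corners are met by both faces passing through an even block, and, for an odd block, by the face entering it from an inner corner. Apply \eqref{two}, with $F$ nonempty, and remove the leaf $v$. The suffix $F$ of $w$ is preceded in $u$ by $b$, which does not occur in $w$. So the dual of Corollary \ref{tool}(2) yields another leaf.

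This proves the first assertion. If an active face carries no added leaf, it is active in $X$. Then $X$ has one word or is a permutation algebra, and we apply Lemma \ref{exchange} to $X$ with one leaf added and its digons removed. That algebra has two active faces, so it is not a basic lollipop.
\end{proof}

\subsection{Hyperelliptic cores}

\begin{lemma}\label{merge}
Let $X$ be a core without digons, and let $C$ be a face which gives a zero of the closing. Assume one of the following.
\begin{enumerate}
\item $X$ is polar, and its polar closing is hyperelliptic and has half-planes. We exclude the case where $g=2$ and the only non-closed face has type $(2,2)$.
\item $X$ has one word, and its standard closing is hyperelliptic.
\item $X$ is a permutation algebra with its words on different faces, $g$ is odd, and the standard closing is hyperelliptic with two zeros.
\end{enumerate}
Then $X^{+C}\sim X'^{+C}$, where $X'$ has the same face types and is not hyperelliptic.
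\end{lemma}

\begin{proof}
Suppose that $X$ contains two copies of a factor $W=qabp\,x_5\cdots x_r$, with the leaf $u=\ell$ after $a$ in the copy lying in $w$. Call the other word $v$. Move
\begin{equation}\label{six}
\begin{gathered}
qa\text{ forward},\quad p\text{ backward},\quad b\text{ forward twice},\\
\{\ell,p\}\text{ forward},\quad q\text{ forward}.
\end{gathered}
\end{equation}
By \eqref{one}, the first two moves give $u=\ell qpa$ and the factor $\ell pbqa$ in $w$. The next two return this occurrence of $b$ to its place, while the other occurrence advances two steps from its place in $v$. The last two moves make $u=a$ a leaf, and do not move $b$ or the $x_i$.

(1) The closing has two poles with $h$ half-planes each, or one pole with $2h$ half-planes. So the words are arranged in two cycles of length $h$, or in one of length $2h$, joined by the polygons of size one. The algebra is hyperelliptic exactly when the remaining letters of each word recur, in the same order, in the opposite word. By Proposition \ref{polar}, we may assume that all these letters lie in one pair $v,w$. We have $r\geq5$ for two poles and $r\geq4$ for one. If there are two zeros, the involution exchanges them. So after exchanging $v,w$ if necessary, the required corner lies on $C$. Apply \eqref{six}.
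\begin{itemize}
\item If $r\geq6$, then $w$ contains $b,x_5,x_6$ in this order, and $v$ contains them in the order $x_5,x_6,b$.
\item If $r=5$, the occurrences of $b$ lie in $w$ and in the next word of its cycle.
\item If $r=4$, they lie in $w$ and in the second word after $v$.
\end{itemize}
In the last two cases the words are not opposite, unless there is one pole and $h=1$. That is the excluded case.

(2) Apart from a doubled letter at the gap of a cyclic word, the word is $x_1\cdots x_rx_1\cdots x_r$ with $r\geq4$. Put the leaf after $x_2$ or $x_3$ in the second half, so that it lies on $C$. For $r=4$ there is only one zero, and we use $x_2$. There is then a subgraph $qabp\,qa\ell bp$. The moves \eqref{six} turn it into $b\ell b\ell qpaqp$, with $u=a$. By Lemma \ref{extend}, we get an algebra $X'$ containing $b\ell b\ell qpqp$. In a hyperelliptic word any two letters interlace, except for the doubled pair. So $X'$ is not hyperelliptic.

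(3) Here there are $r=2g+2\geq8$ letters after zipping. Suppose first that the two words are equal. If some word is cyclic, we can arrange this in a subgraph by placing the gaps suitably. Apply \eqref{six} and Lemma \ref{extend}. The result contains the orders $bx_5x_6x_7x_8$ and $x_5x_6bx_7x_8$. These are not cyclically equal and bound no digon, so $X'$ is not hyperelliptic.

Otherwise $X$ is a necklace $v=PQ$, $w=QP$, with both blocks even, and we let $v$ be the word on $C$. By duality we may assume $|P|\geq4$. Then \eqref{two} gives the words $\ell aHbF$ and $Hb\ell aF$, which define different cyclic orders.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Let $A,B$ be the two algebras. We use induction on the number of letters. By Lemma \ref{add}, we may assume that there are no digons. If $m=1$, the standard closings are neither squares nor hyperelliptic. Then Theorem \ref{strata} and Proposition \ref{cores}(1) apply. Let $m\geq2$.

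Suppose first that $m\geq4$, or that $m=3$ and the algebras are not bipartite. Suppose also that there is an active face $C$ with $C\neq C_0$, or that $C=C_0$ carries two words. By Lemma \ref{reduce}, $A\sim A_1^{+C}$, where $A_1$ satisfies (M) and is a core with at least one leaf added. Such an algebra is not exceptional. Indeed, an exceptional algebra with a leaf is a lollipop, and removing the leaf gives a basic lollipop, which has no leaf and is not a core. Likewise $B\sim B_1^{+C}$. By Theorem \ref{APS} and induction, $A_1\sim B_1$, and so $A\sim B$.

Three cases remain. In each we choose an active face $C$, and use Lemma \ref{reduce} to write $A\sim X^{+C}$ and $B\sim Y^{+C}$. Here $X,Y$ are derived equivalent cores, and it suffices to arrange that $X\sim Y$.

\emph{Case 1: $C_0$ is the only active face and carries one word.} Take $C=C_0$, so that $X,Y$ are polar. We postpone to Case 3 the situation where they are permutation algebras with two cyclic words. Their polar closings lie in one stratum, and both or neither are squares. If they are squares in an even stratum, the spin parity is the Arf invariant. By Lemma \ref{merge}(1),(2), we may assume that neither is hyperelliptic, except in the case excluded there. In that case the parity determines the component. So Theorem \ref{strata} and Proposition \ref{polar} give $X\sim Y$.

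\emph{Case 2: $m=2$ and the algebras are not bipartite.} Take $C=C_0$. By Case 1 we may assume that the word of $X$ is active. Apply Lemma \ref{merge}(2), Theorem \ref{strata} and Proposition \ref{cores}(1).

\emph{Case 3: $m=3$ and the algebras are bipartite.} Now $X,Y$ are permutation algebras. By Theorem \ref{strata} and Propositions \ref{polar} and \ref{cores}, it suffices to make both non-hyperelliptic, with the same polygon sizes, and with the same parity if they are even. There are five ways in which the words of $A$ can be distributed.

(a) All three lie on $C_0$. Take $C=C_0$. A shift transfers two sides from one polygon to the other, so all pairs of odd sizes with the given sum can be reached. A hyperelliptic $X$ has only one zero, since a second one would be a closed face with larger $\mu$. It is thus even. By Lemma \ref{spin}, after at most one shift the parity of $X$ differs from that of the hyperelliptic component, if there is one. Shift $Y$ to the same polygon sizes. It then has the same parity as $X$, when this is defined.

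(b) Exactly two lie on a face with $K\geq6$. Take this face as $C$. In the even case, shifts give both $X$ and $Y$ any prescribed parity, and we choose one which is not that of a hyperelliptic component. Otherwise a hyperelliptic core has two zeros of odd order $g$, and Lemma \ref{merge}(3) applies.

(c) Exactly two lie on a face with $K\leq4$. If $K=2$, we are in Case 1. If $K=4$, take $C=C_0$. The polygons of $X$ and $Y$ have sizes $1$ and $3$. The abelian differential has a simple zero, so the stratum is neither even nor has a hyperelliptic component.

(d) They lie on three active faces. There are three choices for $C$. Changing the choice changes the orders of two zeros by one, so at most one choice is even. A hyperelliptic component requires $\mu(C)=0$ and $\mu=2g-2$ on the other two faces, so at most one choice has one. Take a choice which does neither.

(e) They lie on three faces, and some word $v$ is cyclic. Take $C=C_0$. If $X$ is not even, apply Lemma \ref{merge}(3) as in (b). If it is even, we change its parity as follows, and then conclude as in (b). Place the gap of $v$ so that, on deleting its last letter $y$, the gap lies on $C_0$. Apply Lemma \ref{shift} to the resulting subgraph. The plain steps lift by Lemma \ref{lift}, and $y$ remains a side of the face of $v$. When $v$ is a leaf of the subgraph, it is therefore a hanging word of length two, and the two jumps lift as well. At the end $y$ doubles a letter joining $v$ to $w$, so the third word is again a leaf. Deleting $y$ only forgets a regular point of the closing. Hence the parity has changed, by Lemma \ref{spin}.
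\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}
\begin{proof}[Proof of Theorem \ref{A}]
Part (1) is a case of Theorem \ref{main}, and (2) is Theorem \ref{rigid}(1). In (3), necessity is Theorem \ref{rigid}(2). For sufficiency, note that the face types determine $h$, $|W|$, and whether the lollipop is basic. A non-basic lollipop has a polygon of size two between distinct words. By Corollary \ref{tool}(1) and Theorem \ref{rigid}(2), it is equivalent to the basic one with a leaf added on the face with $K=p$. Apply Lemma \ref{add}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Being hyperelliptic is an invariant by Theorem \ref{rigid}(3). A hyperelliptic algebra without a cyclic word is $\Lambda(L,L)$ or a necklace. It is tilting-cotilting unique by \cite[Theorem 1.1]{Ni} or Theorem \ref{rigid}(1). If there is a cyclic word, the zipped graph is determined by the number of letters, and the gap can be placed anywhere. This proves (1).

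In (2), the conditions are necessary by Theorem \ref{rigid}(3). If there is one face, the global dimension determines the two polygon sizes, and then Lemma \ref{spin} determines the parity. So in all cases the closings lie in one component by Theorem \ref{strata}, and Proposition \ref{cores}(2) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Such algebras have finite global dimension. The quiver of a necklace or a lollipop has an oriented cycle. So does that of a permutation algebra, unless it is $\Lambda(L,L)$, which is determined by its number of vertices. Apply Theorem \ref{A}(1).
\end{proof}

\subsection{Remark on the remaining cases}
The number of tilting-cotilting classes in a derived class is unbounded. Let $n\geq5$ be odd, and consider permutation algebras with $n$ letters and one face. Both spin parities occur, and the two gaps can be placed at any odd distance. By Lemma \ref{spin} and Theorem \ref{rigid}(3), each of the two derived classes contains at least $(n+1)/2$ tilting-cotilting classes.

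For infinite global dimension, Theorem \ref{main} applies whenever (M) holds. We have not classified the exceptional algebras of infinite global dimension, the algebras violating (M), or those of genus at most one. In genus one both Theorem \ref{APS} and Theorem \ref{strata} take a different form, and our proof of Lemma \ref{reduce} does not apply.

\end{document}
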